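\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\rn{\mathbb R^n}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}
\def\Wloc{W^{1,1}_{\mathrm{loc}}(\rn)}
\def\eps{\varepsilon}

\begin{document}

\title[Poincar\'e--Sobolev inequalities modulo Lipschitz functions]{Poincar\'e--Sobolev inequalities modulo Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 46E30, 46E35, 49Q22}
\keywords{Poincar\'e--Sobolev inequality, gradient constraint, Lipschitz function, rearrangement-invariant space, optimal transport}

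\begin{abstract}
The distance from a weakly differentiable function $u$ on $\rn$ to the set of $1$-Lipschitz functions is estimated by means of the excess $(|\nabla u|-1)_+$. The pairs of rearrangement-invariant norms for which such an estimate holds are completely characterized. The critical exponent turns out to be $\frac{n+1}2$ rather than $n$, and a $2$-Lipschitz function with integrable excess differs from a $1$-Lipschitz function by an element of $L^{2n/(n-1)}(\rn)$. An estimate is proved, more generally, for every constraint $\nabla v\in K$ with $K$ a symmetric convex body. It is governed by the volumes of the caps of $K$, and its constant depends only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}
Poincar\'e--Sobolev inequalities say that a function with a small gradient is close to a constant, in a norm with more integrability than that of the gradient. Let $n\geq2$ and $1\leq p<n$. Each weakly differentiable function $u$ on $\rn$ with $|\nabla u|\in L^p$ admits a constant $\lambda$ such that
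\begin{equation}\label{eq:classical}
\|u-\lambda\|_{L^{\frac{np}{n-p}}}\leq C\|\nabla u\|_{L^p},
\end{equation}
see \cite[Theorem~1.78]{MZ}. If $|\nabla u|$ belongs to the Lorentz space $L^{n,1}$, then $u-\lambda$ is bounded \cite{Ra}. Mihula \cite{Mi} extended both results to rearrangement-invariant norms. As in the reduction principle of Edmunds, Kerman and Pick \cite{EKP}, the admissible norms are described by the operator
\begin{equation}\label{eq:R}
Rg(t)=\int_t^\infty g(s)s^{\frac1n-1}\,ds.
\end{equation}

Constants solve the equation $\nabla v=0$. This paper concerns the corresponding problem for the eikonal inequality $|\nabla v|\leq1$. \emph{For which norms does the excess $\E u=(|\nabla u|-1)_+$ control the distance from $u$ to the $1$-Lipschitz functions?} The question arises whenever a Lipschitz constraint is replaced by an integral penalty, as in congested transport and in the numerical treatment of the Kantorovich problem \cite{MN}.

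Three kinds of partial information are available. First, on a bounded convex domain $\Omega$, the summability estimates for transport densities \cite{DEP,DP,S09} yield by duality a $1$-Lipschitz $v$ with
\begin{equation*}
\|u-v\|_{L^p(\Omega)}\leq C\operatorname{diam}(\Omega)\|\E u\|_{L^p(\Omega)}.
\end{equation*}
This gains no integrability and gives nothing on $\rn$. Second, M\"uller's sharp form \cite{Mu} of Zhang's truncation lemma \cite{Zh} changes $u$ on a small set so that the constraint is almost satisfied; see \cite{GQ} for recent developments. It does not produce a function that satisfies the constraint exactly. Third, estimates with a gain are known for subsolutions of evolutionary Hamilton--Jacobi equations with an unbounded right-hand side \cite{CGPT,CS}. There a distinguished direction, namely time, is fixed in advance. In our problem the Lipschitz function has to be found, and its gradient may point in any direction. To our knowledge no inequality of Sobolev type has been available in this setting. We have not seen the problem stated as a conjecture in print.

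We solve the problem in the class of rearrangement-invariant spaces. Put $\theta=\frac{n+1}{2n}$. The inequality
\begin{equation}\label{eq:intro}
\inf_{|\nabla v|\leq1}\|u-v\|_Y\leq C\big(\|\E u\|_X+\|\E u\|_X^\theta\big)
\end{equation}
holds for all $u$ if and only if both $g\mapsto Rg$ and $g\mapsto R(g^\theta)$ map the unit ball of $X$ into a bounded subset of $Y$ (Corollary~\ref{cor:reduction}). The first condition is the classical one. The second changes the exponents. If $X=L^p$, then some $Y$ exists precisely when $p<\frac{n+1}2$. Every $2$-Lipschitz function $u$ with integrable excess admits a $1$-Lipschitz function $v$ such that
\begin{equation}\label{eq:model}
\|u-v\|_{L^{\frac{2n}{n-1}}(\rn)}\leq C\Big(\int_{\rn}(|\nabla u|-1)_+\,dx\Big)^{\frac{n+1}{2n}},
\end{equation}
and no smaller Lebesgue exponent is possible on the left. For $u-v$ to be bounded, the sharp condition is $\E u\in L^{n,1}\cap L^{\frac{n+1}2,\frac{n+1}{2n}}$.

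The exponent $\theta$ appears because a cap of depth $s$ of the unit ball has volume of order $s^{n\theta}$. Our main result, Theorem~\ref{thm:main}, applies to any constraint $\nabla v\in K$, where $K$ is a symmetric convex body, and is stated in terms of the caps of $K$. It is proved in Section~\ref{sec:main}. In Section~\ref{sec:opt} we show that it is optimal in every rearrangement-invariant norm for a class of bodies that includes all smooth positively curved bodies and the balls of $\ell^k$, $2\leq k<\infty$. For an arbitrary $K$ we prove less, namely that the underlying weak-type estimate is optimal. Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prel}
The Lebesgue measure of a set $E$ is denoted by $|E|$, and $f^*$ is the nonincreasing rearrangement of $|f|$. For nonnegative measurable functions $f,g$, each defined on $\rn$ or on $(0,\infty)$, we write $g\prec f$ if $\int_0^tg^*\leq\int_0^tf^*$ for all $t>0$. Equivalently,
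\begin{equation}\label{eq:prec}
\int(g-a)_+\leq\int(f-a)_+\quad\text{for all }a\geq0.
\end{equation}
Rearrangement-invariant spaces are understood in the sense of \cite{BS}. We use the same symbol for such a space $Y$ over $\rn$ and for its representation space over $(0,\infty)$. Recall that $g\prec f$ implies $\|g\|_Y\leq\|f\|_Y$, that functions in $Y$ are finite a.e., and that Fatou's lemma holds in $Y$ \cite[Chapters~1 and~2]{BS}. The Lorentz functional is $\|f\|_{p,q}=\|t^{1/p-1/q}f^*(t)\|_{L^q(0,\infty)}$.

Throughout, $K\subset\rn$ is a convex body with $K=-K$. Let $N^\circ$ be the norm whose unit ball is $K$, and let $N(x)=\max_{\xi\in K}\xi\cdot x$ be the dual norm. We set
\[
\Lip_K=\{v\colon v(x)-v(y)\leq N(x-y)\text{ for all }x,y\in\rn\}.
\]
This is the set of Lipschitz functions with $\nabla v\in K$ a.e. It is convex and closed under maxima, minima and addition of constants. The \emph{excess} of $u\in\Wloc$ is
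\[
\E u=(N^\circ(\nabla u)-1)_+.
\]
We always work with everywhere finite Borel representatives.

For $N(e)=1$ and $0<s\leq1$ consider the \emph{cap} $\Gamma(e,s)=\{\xi\in K\colon\xi\cdot e\geq1-s\}$. Define $\psi(0)=0$,
\[
\psi(s)=\sup_{N(e)=1}|\Gamma(e,s)|^{\frac1n}\quad(0<s\leq1),\qquad\psi(s)=s\,\psi(1)\quad(s>1),
\]
and, for measurable $g\geq0$ on $(0,\infty)$,
\[
\H g(t)=\int_t^\infty\psi(g(s))s^{\frac1n-1}\,ds.
\]
An \emph{apex} of the cap is a point $\xi_0\in K$ with $\xi_0\cdot e=1$. The homothety with centre $\xi_0$ and ratio $\lambda\leq1$ maps $\Gamma(e,s)$ into $\Gamma(e,\lambda s)$. Hence $\psi$ is nondecreasing and $\psi(s)/s$ is nonincreasing. In particular, $\psi$ is subadditive, and it is continuous on $(0,\infty)$.

Let $\Gamma$ be any convex body, with centroid $\xi_1$, and let $^\circ$ denote polarity. The inequalities of Mahler, Rogers--Shephard and Blaschke--Santal\'o \cite[Chapter~10]{Sch} give
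\begin{equation}\label{eq:polar}
\frac{c(n)}{|\Gamma|}\leq|(\Gamma-\Gamma)^\circ|\leq|(\Gamma-\xi_1)^\circ|\leq\frac{C(n)}{|\Gamma|}.
\end{equation}

We need the following facts on optimal transport between measures $\mu,\nu$ of equal finite mass on a closed ball, with a continuous cost $c(x-y)$ \cite[Chapters~1 and~3]{S15}.
\begin{enumerate}[(T1)]
\item Optimal plans exist. Any two points $(x,y)$, $(x',y')$ in the support of an optimal plan satisfy $c(x-y)+c(x'-y')\leq c(x-y')+c(x'-y)$.
\item If the marginals converge weakly and the costs converge uniformly, then weak limits of optimal plans are optimal.
\item If $c$ is strictly convex and $\mu$ is absolutely continuous, then the optimal plan is unique.
\item If $c=N$, then the optimal cost equals $\max_{v\in\Lip_K}\int v\,d(\mu-\nu)$.
\end{enumerate}

We write $P\lesssim Q$ if $P\leq CQ$, and $P\approx Q$ if also $Q\lesssim P$. In Section~\ref{sec:main} and Proposition~\ref{prop:allK} the constants depend only on $n$. Elsewhere they may also depend on $K$ and on the exponents involved.

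\section{Poincar\'e--Sobolev inequalities for convex gradient constraints}\label{sec:main}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $Y$ be a rearrangement-invariant space over $\rn$ and let $u\in\Wloc$. Assume that
\[
M=\sup_{g\prec\E u}\|\H g\|_Y<\infty.
\]
Then there exists $v\in\Lip_K$ such that $\|u-v\|_Y\leq CM$, where $C$ depends only on $n$.
\end{theorem}

\begin{remark}
Nothing is assumed about the behaviour of $u$ at infinity. If $X$ is a rearrangement-invariant space, then every $g$ in the supremum satisfies $\|g\|_X\leq\|\E u\|_X$. The theorem therefore turns each one-dimensional bound for $\H$ into an inequality on $\rn$.
\end{remark}

The proof rests on a weak-type estimate for an integrable excess (Proposition~\ref{prop:weak}), which is then iterated over all scales (Proposition~\ref{prop:iter}). We begin with three lemmas.

\begin{lemma}\label{lem:compact}
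Let $u$ be measurable and finite, and let $B_i$ be balls increasing to $\rn$. Suppose that $v_i\in\Lip_K$, $a_i\to a\in[0,\infty)$ and $|\{x\in B_i\colon|u-v_i|>a_i\}|\leq t<\infty$. Then some $v\in\Lip_K$ satisfies $|\{|u-v|>a\}|\leq t$.
\end{lemma}
\begin{proof}
If $|v_i(0)|\to\infty$ along a subsequence, then $|u-v_i|\to\infty$ pointwise along it, contrary to Fatou's lemma. So a subsequence converges locally uniformly to some $v\in\Lip_K$, and Fatou's lemma gives the bound.
\end{proof}

The next lemma is a weak form of McCann's displacement convexity \cite{McC}. The discretization in its proof is taken from Santambrogio \cite{S09}. We write $x_\tau=(1-\tau)x+\tau y$.

\begin{lemma}\label{lem:plan}
Let $\mu,\nu$ be measures of equal mass on a closed ball, with densities at most $1$. There is an optimal plan $\pi$ for the cost $N(x-y)$ such that
\begin{equation}\label{eq:density}
\pi(\{(x,y)\colon x_\tau\in A\})\leq2^n|A|\quad\text{for all Borel sets $A$ and all $\tau\in[0,1]$.}
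\end{equation}
\end{lemma}
\begin{proof}
The bound \eqref{eq:density} survives weak limits. By (T2), it is enough to prove it for the optimal plan $\pi$ of the strictly convex cost $c(z)=N(z)+\eta|z|^2$, $\eta>0$. This plan is unique by (T3). By symmetry we may assume that $0<\tau\leq\frac12$. By (T2) and uniqueness, $\pi$ is a limit of optimal plans between $\mu$ and finitely supported measures. So it is enough to prove the bound for such a plan $\pi'$, whose second marginal has atoms $y_1,\dots,y_l$.

The map $(x,y)\mapsto x_\tau$ is injective on the support of $\pi'$. Indeed, suppose that $x_\tau=x'_\tau$, and put $d=x-y$, $d'=x'-y'$. Then $x-y'=\tau d+(1-\tau)d'$ and $x'-y=(1-\tau)d+\tau d'$. Strict convexity and (T1) force $d=d'$, whence $(x,y)=(x',y')$.

Let $A_i$ be the set of $x$ such that $(x,y_i)$ is in the support of $\pi'$ and $(1-\tau)x+\tau y_i\in A$. The sets $(1-\tau)A_i+\tau y_i$ are disjoint subsets of $A$. Thus $\pi'(\{x_\tau\in A\})\leq\sum_i|A_i|\leq2^n|A|$.
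\end{proof}

The third lemma is a quantitative scalar version of the truncation in \cite{Mu,Zh}. We need it only as a tool, but the first power of $\eps$ is essential.

\begin{lemma}\label{lem:trunc}
Let $u\in\Wloc$, $m=\int\E u<\infty$ and $\eps>0$. Then there is $w\in\Lip_{(1+\eps)K}$ with $|\{u\neq w\}|\leq2^{n+1}m/\eps$.
\end{lemma}
\begin{proof}
Fix a closed ball $B$ and $\eta>0$. Let $\phi$ be the convex function with $\phi(0)=0$ and $\phi'(s)=\max\{-1,\min\{1,s/\eta\}\}$. By the Arzel\`a--Ascoli theorem, $\int_B\phi(u-w)$ attains its minimum at some $w\in\Lip_{(1+\eps)K}$. Put $h=\phi'(u-w)\chi_B$. Minimality gives
\[
\int h\tilde w\leq\int hw\quad\text{for all }\tilde w\in\Lip_{(1+\eps)K}.
\]
Taking $\tilde w=w\pm1$, we see that $\int h=0$. Let $\pi$ be the plan from Lemma~\ref{lem:plan} for $\mu=h_+\,dx$ and $\nu=h_-\,dx$. By (T4), $w(x)-w(y)=(1+\eps)N(x-y)$ for $\pi$-a.e.\ $(x,y)$. Moreover, $u>w$ $\mu$-a.e.\ and $u<w$ $\nu$-a.e. Therefore, for $\pi$-a.e.\ $(x,y)$,
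\[
(1+\eps)N(x-y)<u(x)-u(y)\leq N(x-y)\Big(1+\int_0^1\E u(x_\tau)\,d\tau\Big).
\]
The second inequality is clear for smooth $u$. It follows in general by approximation in $W^{1,1}(B)$, since both of its sides then converge in $L^1(\pi)$ by \eqref{eq:density}.

Hence $\eps\leq\int_0^1\E u(x_\tau)\,d\tau$ $\pi$-a.e. Integrating and using \eqref{eq:density}, we get $\eps\,\pi(B\times B)\leq2^nm$. Consequently,
\[
|\{x\in B\colon|u-w|>\eta\}|\leq\int|h|=2\pi(B\times B)\leq2^{n+1}m/\eps.
\]
Now let $\eta\to0$ and $B\nearrow\rn$, and apply Lemma~\ref{lem:compact} to the body $(1+\eps)K$.
\end{proof}

In the following proof we average over a pencil of paths, as in the classical proof of Morrey's inequality. The shape of the pencil is polar to a cap of $K$.

\begin{proposition}\label{prop:weak}
Let $u\in\Wloc$, $m=\int\E u<\infty$ and $t>0$. Then there is $v\in\Lip_K$ such that
\[
\big|\big\{|u-v|>C(n)\,t^{\frac1n}\psi(m/t)\big\}\big|\leq t.
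\]
\end{proposition}
\begin{proof}
We may assume that $m>0$. Take $w$ from Lemma~\ref{lem:trunc} with $\eps=2^{n+1}m/t$. Then $|\{u\neq w\}|\leq t$. Since $\nabla u=\nabla w$ a.e.\ on $\{u=w\}$, we have
\begin{equation}\label{eq:w}
\E w\leq\eps,\qquad\int\E w\leq m+\eps t\leq2\eps t.
\end{equation}
We claim that
\begin{equation}\label{eq:twopoint}
w(x)-w(y)\leq N(x-y)+Ct^{\frac1n}\psi(\eps)\quad\text{for all }x,y\in\rn.
\end{equation}
Granting this, the function $v(x)=\inf_y(w(y)+N(x-y))$ belongs to $\Lip_K$ and satisfies $0\leq w-v\leq Ct^{1/n}\psi(\eps)$. As $\psi(\eps)\leq2^{n+1}\psi(m/t)$, the proposition follows.

Mollification preserves \eqref{eq:w}, so in proving \eqref{eq:twopoint} we may assume that $w$ is smooth. Write $x-y=\ell e$ with $\ell>0$ and $N(e)=1$. Put $s=\min\{\eps,1\}$ and $\Gamma=\Gamma(e,s)$, let $\xi_0$ be an apex, and set
\[
Z=s(\Gamma-\Gamma)^\circ,\qquad r=(t/|Z|)^{\frac1n}.
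\]
By \eqref{eq:polar}, $\eps r\lesssim t^{1/n}(\eps/s)|\Gamma|^{1/n}\leq t^{1/n}\psi(\eps)$. It remains to show that $w(x)-w(y)\leq\ell+8\eps r$.

We need two properties of $Z$. The first is
\begin{equation}\label{eq:bend}
N(e+z)+N(e-z)\leq2+s\quad\text{for }z\in Z.
\end{equation}
To see this, let $\xi,\tilde\xi\in K$ and $d=\max\{s,1-\xi\cdot e,1-\tilde\xi\cdot e\}$. The homothety with centre $\xi_0$ and ratio $s/d$ maps $\xi$ and $\tilde\xi$ into $\Gamma$. So
\[
(\xi-\tilde\xi)\cdot z\leq d\leq s+(1-\xi\cdot e)+(1-\tilde\xi\cdot e).
\]
This says that $\xi\cdot(e+z)+\tilde\xi\cdot(e-z)\leq2+s$, which proves \eqref{eq:bend}. Next, $s\xi_0=\xi_0-(1-s)\xi_0\in\Gamma-\Gamma$, so $|\xi_0\cdot z|\leq1$ on $Z$. This gives the second property,
\begin{equation}\label{eq:chord}
|\{\sigma\in\R\colon p-\sigma e\in rZ\}|\leq2r\quad\text{for all }p\in\rn.
\end{equation}

If $\ell\leq2r$, then $w(x)-w(y)\leq\ell+2\eps r$ by \eqref{eq:w}. If $\ell>2r$ and $z\in Z$, we integrate $\nabla w$ along the broken line with vertices $y$, $y+r(e+z)$, $x-r(e-z)$, $x$. By \eqref{eq:w} and \eqref{eq:bend},
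\begin{align*}
w(x)-w(y)&\leq(1+\eps)(2+s)r+(\ell-2r)+\int_\R\E w(y+rz+\sigma e)\,d\sigma\\
&\leq\ell+4\eps r+\int_\R\E w(y+rz+\sigma e)\,d\sigma.
\end{align*}
By Fubini's theorem, \eqref{eq:chord} and \eqref{eq:w}, the mean of the last integral over $z\in Z$ is at most $2r|rZ|^{-1}\int\E w\leq4\eps r$.
\end{proof}

Maz'ya's truncation method \cite{Ma} upgrades weak-type inequalities by cutting a function into layers between constants. Here the layers lie between Lipschitz functions, and a new one is chosen at each scale.

\begin{proposition}\label{prop:iter}
Let $u\in\Wloc$. Assume that $f=\E u$ is integrable and $|\{f>0\}|<\infty$. For every ball $B$ and every $\eta>0$ there exist $v\in\Lip_K$, a set $G$ with $|G|\leq\eta$, and a function $g\prec f$ such that
\[
\big((u-v)\chi_{B\setminus G}\big)^*(t)\lesssim\H g(t)\quad\text{for all }t>0.
\]
\end{proposition}
\begin{proof}
Choose integers $J_0<J_1$ with $2^{J_0}\leq\eta$ and $2^{J_1}\geq\max\{|B|,|\{f>0\}|\}$. Starting from $u_{J_0}=u$, we proceed recursively for $j=J_0,\dots,J_1$. Let $a_j\geq0$ be the least number for which there is $v_j\in\Lip_K$ such that the set
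\[
F_j=\{|u_j-v_j|>a_j\}
\]
has measure at most $2^j$. Such a number exists by Proposition~\ref{prop:weak} and Lemma~\ref{lem:compact}. Let $I_j(x)=[v_j(x)-a_j,v_j(x)+a_j]$, and let $u_{j+1}(x)$ be the point of $I_j(x)$ nearest to $u_j(x)$. Then $u_{j+1}\in\Wloc$. It equals $u_j$ outside $F_j$ and $v_j\pm a_j$ on $F_j$.

Put $G_j=\bigcup_{i\leq j}F_i$ and $G_{J_0-1}=\emptyset$. By induction,
\begin{equation}\label{eq:induction}
u_j=u\ \text{ outside }G_{j-1},\qquad\E u_j=f\chi_{\rn\setminus G_{j-1}}\ \text{ a.e.}
\end{equation}
The sets $E_j=F_j\setminus G_{j-1}$ for $j<J_1$ and $E_{J_1}=\{f>0\}\setminus G_{J_1-1}$ are disjoint, and $|E_j|\leq2^j$. Let $m_j=\int_{E_j}f$.

\emph{Step 1: the size of $a_j$.} We show that
\begin{equation}\label{eq:aj}
a_j\lesssim\sum_{i=j}^{J_1}2^{\frac in}\psi(2^{-i}m_i).
\end{equation}
For $j=J_1$ this is Proposition~\ref{prop:weak}, because $\int\E u_{J_1}=m_{J_1}$. For $j<J_1$ define
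\[
\tilde u=v_{j+1}+\operatorname{sgn}(u_j-v_{j+1})\,\big(|u_j-v_{j+1}|-a_{j+1}\big)_+.
\]
Then $|u_j-\tilde u|\leq a_{j+1}$ everywhere. Also $\E\tilde u=\chi_D\,\E u_j$ a.e., where $D=\{|u_j-v_{j+1}|>a_{j+1}\}$. Since $u_j=u_{j+1}$ outside $F_j$, we have $D\subset F_j\cup F_{j+1}$. So $\int\E\tilde u\leq m_j+m_{j+1}$ by \eqref{eq:induction}. Proposition~\ref{prop:weak}, applied to $\tilde u$ with $t=2^j$, and the minimality of $a_j$ give
\[
a_j\leq a_{j+1}+C2^{\frac jn}\psi\big(2^{-j}(m_j+m_{j+1})\big).
\]
Summing these inequalities and using the subadditivity of $\psi$, we obtain \eqref{eq:aj}.

\emph{Step 2: the function $v$.} Put $\hat v_{J_1}=v_{J_1}$. Going downwards, let $\hat v_j(x)$ be the point of $I_j(x)$ nearest to $\hat v_{j+1}(x)$. All these functions belong to $\Lip_K$. Set $v=\hat v_{J_0}$ and $G=F_{J_0}$.

If $x\notin G_j$, then $u(x)\in I_i(x)$ for every $i\leq j$. Projection onto an interval that contains $u(x)$ does not increase the distance from $u(x)$. Thus
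\[
|u(x)-v(x)|\leq|u(x)-\hat v_j(x)|\leq2a_j\quad\text{for }x\notin G_j.
\]
Let $w=(u-v)\chi_{B\setminus G}$. Then $|w|\leq2a_{J_0}$, and $w^*(t)\leq2a_j$ for $t\geq2^{j+1}$ because $|G_j|\leq2^{j+1}$. Moreover, $w^*(t)=0$ for $t\geq2^{J_1}$.

\emph{Step 3: the function $g$.} Let
\[
g=\sum_{j=J_0}^{J_1}2^{-j-2}m_j\,\chi_{(2^{j+2},2^{j+3})}.
\]
For $a\geq0$ we have $\int(g-a)_+=\sum_j(m_j-2^{j+2}a)_+\leq\sum_j\int_{E_j}(f-a)_+$. So $g\prec f$ by \eqref{eq:prec}. Given $t<2^{J_1}$, take the least $j\geq J_0$ with $t<2^{j+2}$. Then $w^*(t)\leq2a_j$ by Step~2, and $a_j\lesssim\H g(t)$ by \eqref{eq:aj}.
\end{proof}

It remains to let the ball grow. The passage to the limit through Fatou's lemma is the one used for constants in \cite{Mi}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\E u$. If $f^*$ were not integrable near $0$, or did not tend to $0$ at infinity, then some positive constant function $g$ would satisfy $g\prec f$. This is impossible, because $\H g\equiv\infty$ for such $g$. Hence, for each $i\geq1$, the function $u_i=u/(1+\frac1i)$ has excess $\E u_i\leq(f-\frac1i)_+$, which is integrable and vanishes outside a set of finite measure.

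Apply Proposition~\ref{prop:iter} to $u_i$, with the ball $B_i=B(0,i)$ and $\eta=2^{-i}$. We obtain $v_i\in\Lip_K$ and sets $G_i$ such that
\[
\|(u_i-v_i)\chi_{B_i\setminus G_i}\|_Y\leq CM.
\]
By the Borel--Cantelli lemma, $\chi_{B_i\setminus G_i}\to1$ a.e. Fatou's lemma in $Y$ rules out $|v_i(0)|\to\infty$ along a subsequence. So a subsequence of $(v_i)$ converges locally uniformly to some $v\in\Lip_K$. Fatou's lemma now gives $\|u-v\|_Y\leq CM$.
\end{proof}

\section{Optimality}\label{sec:opt}
Write $\xi=(\xi',\xi_n)$. Let $2\leq k<\infty$ and
\[
\theta=\frac1n\Big(1+\frac{n-1}k\Big).
\]
We say that $K$ is \emph{of type $k$} if $\psi(s)\lesssim s^\theta$ for $s\leq1$ and if, after a volume-preserving linear change of variables,
\begin{equation}\label{eq:type}
e_n\in K\subset\{\xi_n\leq1\},\qquad N^\circ(\xi',1)-1\lesssim|\xi'|^k.
\end{equation}
Condition \eqref{eq:type} implies $|\Gamma(e_n,s)|\gtrsim s^{n\theta}$. Thus $\psi(s)\approx s+s^\theta$ for a body of type $k$.

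Every body with a $C^2$ boundary of positive Gauss curvature is of type $2$, and then $\theta=\frac{n+1}{2n}$. The unit ball of $\ell^k$ is of type $k$, since by Clarkson's inequality its caps of depth $s$ have diameter $O(s^{1/k})$.

For these bodies Theorem~\ref{thm:main} can be reversed.

\begin{theorem}\label{thm:opt}
Let $K$ be of type $k$. For every rearrangement-invariant space $Y$ and every measurable $f\geq0$ on $(0,\infty)$,
\[
\sup\{\dist_Y(u,\Lip_K)\colon u\in\Wloc,\ \E u\prec f\}\approx\sup_{g\prec f}\|\H g\|_Y,
\]
with constants depending only on $K$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound fix $g\prec f$. By monotone convergence we may assume that $g$ is bounded, nonzero and compactly supported in $(0,\infty)$.

We first regularize $g$. Let $\gamma_j$ be its mean over $[2^j,2^{j+1})$, and put $\bar g=\sum_j\gamma_j\chi_{[2^j,2^{j+1})}$. Then $\bar g\prec g$. Set
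\[
\eps_j=\sum_{l\in\mathbb Z}\omega_l\gamma_{j-l},\qquad\omega_l=\begin{cases}2^{-(1+1/k)l},&l\geq0,\\2^{l/n},&l<0.\end{cases}
\]
Then $\eps_j\geq\gamma_j$ and $2^{-1-1/k}\leq\eps_{j+1}/\eps_j\leq2^{1/n}$. Since $\bar g(2^{-l}\,\cdot)\prec\max\{1,2^l\}\bar g$, we also have
\begin{equation}\label{eq:reg}
\sum_j\eps_j\chi_{[2^j,2^{j+1})}=\sum_l\omega_l\,\bar g(2^{-l}\,\cdot)\prec Cf.
\end{equation}

Next we build nested boxes. With $\kappa_j=\min\{\eps_j,1\}$, put
\[
r_j=2^{\frac jn}\kappa_j^{\theta-1},\qquad b_j=2^{\frac jn}\kappa_j^{\theta-\frac1k},\qquad Q_j=[-b_j,b_j]^{n-1}\times[-r_j,r_j].
\]
Then $|Q_j|=2^{n+j}$. As $\theta-\frac1k=\frac1n(1-\frac1k)$, the bounds for $\eps_{j+1}/\eps_j$ yield $r_{j+1}/r_j\geq2^{\theta/n}$ and $b_{j+1}/b_j\geq2^{1/(nk^2)}$. So $\rho Q_j\subset Q_{j+1}$ for some $\rho>1$ depending only on $n$ and $k$. Let
\[
\delta_j=\eps_jr_j=2^{\frac jn}\max\{\eps_j,\eps_j^\theta\}.
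\]
Choose Lipschitz functions $\zeta_j\geq0$ that equal $\delta_j$ on $Q_j$, vanish outside $\rho Q_j$, and satisfy
\[
|\partial_n\zeta_j|\lesssim\delta_j/r_j=\eps_j,\qquad|\nabla'\zeta_j|\lesssim\delta_j/b_j=\max\{\eps_j,\eps_j^{1/k}\}.
\]
Let $\zeta$ be the sum of the finitely many $\zeta_j$ with $\gamma_j>0$. By Jensen's inequality, and since $|Q_j|\geq2^{j+1}$,
\begin{equation}\label{eq:zeta}
\H g(t)\lesssim\sum_{2^{j+1}>t}2^{\frac jn}(\gamma_j+\gamma_j^\theta)\lesssim\sum_{2^{j+1}>t,\ \gamma_j>0}\delta_j\leq\zeta^*(t).
\end{equation}

By \eqref{eq:type} and the triangle inequality, $N^\circ(e_n+\xi)-1\lesssim|\xi_n|+\min\{|\xi'|,|\xi'|^k\}$. Therefore
\[
\E(x_n+\zeta)\lesssim\sum_j\eps_j\chi_{Q_{j+1}\setminus Q_j}.
\]
In view of \eqref{eq:reg}, $\E(x_n+\zeta)\prec C'f$ with some $C'\geq1$. By convexity, the function $u=x_n+\zeta/C'$ satisfies $\E u\prec f$.

Finally, let $v\in\Lip_K$ and $w=u-v$. Since $\partial_nv\leq1$, for all large $\sigma$ and all $x$ in the support of $\zeta$ we have $\zeta(x)/C'\leq w(x)-w(x-\sigma e_n)$. Hence $\|\zeta\|_Y\leq2C'\|w\|_Y$. Together with \eqref{eq:zeta}, this proves the lower bound.
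\end{proof}

The following reduction principle contains the characterization of \eqref{eq:intro}. The operator $R$ is defined in \eqref{eq:R}.

\begin{corollary}\label{cor:reduction}
Let $K$ be of type $k$ and let $X,Y$ be rearrangement-invariant spaces over $\rn$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item There is $C$ such that each $u\in\Wloc$ with $\E u\in X$ admits $v\in\Lip_K$ with $\|u-v\|_Y\leq C(\|\E u\|_X+\|\E u\|_X^\theta)$.
\item $\sup\{\dist_Y(u,\Lip_K)\colon\|\E u\|_X\leq1\}<\infty$.
\item There is $C$ such that $\|Rg\|_Y\leq C\|g\|_X$ and $\|R(g^\theta)\|_Y\leq C\|g\|_X^\theta$ for all $g\geq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (i) implies (ii). Since $\H g\approx Rg+R(g^\theta)$, Theorem~\ref{thm:opt} and homogeneity show that (ii) implies (iii). Theorem~\ref{thm:main} shows that (iii) implies (i).
\end{proof}

For an arbitrary body, the function $\psi$ in Proposition~\ref{prop:weak} cannot be improved near zero.

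\begin{proposition}\label{prop:allK}
Let $K$ be any symmetric convex body, $0<\eps\leq\frac12$ and $t>0$. There is a Lipschitz function $u$ with $\E u\leq8\eps$ and $|\{\E u>0\}|\lesssim t$ such that
\[
\big|\big\{|u-v|\geq c(n)\,t^{\frac1n}\psi(\eps)\big\}\big|\geq t\quad\text{for every }v\in\Lip_K.
\]
\end{proposition}
\begin{proof}
Choose a cap $\Gamma=\Gamma(e,\eps)$ with $|\Gamma|^{1/n}\geq\psi(\eps)/2$. Let $\xi_0$ be an apex and $\xi_1$ the centroid, and put $D=\Gamma-\Gamma$. Let $P$ be the convex hull of $(\Gamma-\xi_1)\cup\{8\eps\xi_1\}$, and let $p$ be its support function. Since $\eps\xi_1=\eps\xi_0+\eps(\xi_1-\xi_0)\in2D$, we have $P\subset16D$. Choose $\delta>0$ so that $A=\frac\delta{64}D^\circ$ has measure $2t$. By \eqref{eq:polar}, $\delta\approx t^{1/n}\psi(\eps)$. Define
\[
u(x)=\xi_1\cdot x+\zeta(x),\qquad\zeta(x)=(\delta-p(-x))_+.
\]
Then $\nabla u\in\xi_1+P\subset(1+8\eps)K$ a.e. Also $\nabla u=\xi_1\in K$ outside $-\delta P^\circ$, and $|\delta P^\circ|\leq\delta^n|(\Gamma-\xi_1)^\circ|\lesssim t$.

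Let $\sigma=\delta/p(e)$. As $p(e)\geq8\eps(1-\eps)\geq4\eps$, we have $\eps\sigma\leq\delta/4$. For $x\in A$ we have $p(\pm x)\leq\delta/4$, so $\zeta(x)\geq3\delta/4$ and $\zeta(x-\sigma e)\leq p(x)\leq\delta/4$. Hence
\[
u(x)-u(x-\sigma e)\geq(1-\eps)\sigma+\delta/2\geq\sigma+\delta/4.
\]
If $v\in\Lip_K$, then $v(x)-v(x-\sigma e)\leq\sigma$. So $|u-v|\geq\delta/8$ at $x$ or at $x-\sigma e$. The set $\{|u-v|\geq\delta/8\}$ therefore has measure at least $|A|/2=t$.
\end{proof}

\begin{remark}
Let $K$ be the Euclidean ball, and suppose that $\dist_{L^q}(u,\Lip_K)\lesssim\|\E u\|_{L^1}^\alpha$ for all $2$-Lipschitz $u$. Proposition~\ref{prop:allK} gives $t^{1/q+1/n}\eps^\theta\lesssim(\eps t)^\alpha$ for all $t>0$ and $\eps\leq\frac18$. Thus $\frac1q+\frac1n=\alpha\leq\theta$, and so $q\geq\frac{2n}{n-1}$, as claimed after \eqref{eq:model}.

If instead $K$ has a facet, then $\psi(\eps)\gtrsim\eps^{1/n}$ for small $\eps$. Taking $\eps=1/t$ and $t\to\infty$, we find that no bound on $\|\E u\|_{L^1\cap L^\infty}$ controls $\dist_{L^q}(u,\Lip_K)$ for any $q<\infty$.
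\end{remark}

\section{Examples}\label{sec:ex}
In this section $K$ is of type $k$. For the Euclidean ball, $\theta=\frac{n+1}{2n}$ and $n\theta=\frac{n+1}2$. We shall use Hardy's inequality in the form
\begin{equation}\label{eq:hardy}
\|Rg\|_{\frac{ns}{n-s},s}\lesssim\|g\|_{L^s},\qquad1\leq s<n.
\end{equation}

\begin{theorem}\label{thm:Lp}
Let $1\leq p<n\theta$, $p_1=\frac{np}{n-p}$ and $p_2=\frac{np}{n\theta-p}$. If $u\in\Wloc$ and $\E u\in L^p$, then $u=v+w_1+w_2$, where $v\in\Lip_K$ and
\[
\|w_1\|_{p_1,p}\lesssim\|\E u\|_{L^p},\qquad\|w_2\|_{p_2,p/\theta}\lesssim\|\E u\|_{L^p}^\theta.
\]
The space $L^{p_1,p}+L^{p_2,p/\theta}$ is the smallest rearrangement-invariant space $Y$ for which the statements of Corollary~\ref{cor:reduction} hold with $X=L^p$. If $p\geq n\theta$, there is no such $Y$.
\end{theorem}
\begin{proof}
For $X=L^p$, statement (iii) of the corollary says that $R\colon L^s\to Y$ is bounded for $s=p$ and $s=p/\theta$. By \eqref{eq:hardy}, this holds for the sum space. We thus obtain the decomposition when $\|\E u\|_{L^p}=1$. The general case follows by the scaling $u\mapsto\lambda^{-1}u(\lambda\,\cdot)$.

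Conversely, suppose that $R\colon L^s\to Y$ is bounded. If $s<n$ and $w\in L^{ns/(n-s),s}$, then $g(t)=t^{-1/n}w^*(t/2)$ belongs to $L^s$ and $Rg\geq(\log2)\,w^*$. So $w\in Y$. If $s\geq n$, then $g(t)=t^{-1/n}(\log t)^{-1}\chi_{(2,\infty)}(t)$ belongs to $L^s$ while $Rg\equiv\infty$, which is a contradiction.
\end{proof}

The exponent $p_2$ agrees with the one found in \cite{CGPT} for subsolutions of $\partial_t\phi+|\nabla\phi|^k\leq f$ in $n-1$ space dimensions. The next theorem has the form of the classical inequality \eqref{eq:classical}, and it includes the endpoint.

\begin{theorem}\label{thm:single}
Let $u\in\Wloc$ and $f=\E u$. For each of the following inequalities whose right-hand side is finite, there is $v\in\Lip_K$ that satisfies it:
\begin{align}
\|u-v\|_{\frac{ns}{n-s},s}&\lesssim\|f+f^\theta\|_{L^s},\qquad\tfrac1\theta\leq s<n,\label{eq:single}\\
\|u-v\|_{L^\infty}&\lesssim\|f\|_{n,1}+\|f\|_{n\theta,\theta}^\theta.\label{eq:Linfty}
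\end{align}
Moreover, the right-hand side of \eqref{eq:Linfty} is comparable to the supremum of $\dist_{L^\infty}(\tilde u,\Lip_K)$ over all $\tilde u$ with $\E\tilde u\prec f$.
\end{theorem}
\begin{proof}
Let $g\prec f$. If $\theta s\geq1$, then $\|g+g^\theta\|_{L^s}\lesssim\|f+f^\theta\|_{L^s}$. So \eqref{eq:single} follows from \eqref{eq:hardy} and Theorem~\ref{thm:main}.

Next, $g^*(t)\leq\frac1t\int_0^tf^*\leq\sum_{i\geq1}2^{-i}f^*(2^{-i}t)$. The Hardy--Littlewood inequality and the subadditivity of $a\mapsto a+a^\theta$ give
\[
\|\H g\|_{L^\infty}\lesssim\int_0^\infty\big(g^*+(g^*)^\theta\big)t^{\frac1n-1}\,dt\leq\sum_{i\geq1}2^{-i(\theta-\frac1n)}\big(\|f\|_{n,1}+\|f\|_{n\theta,\theta}^\theta\big).
\]
The series converges because $\theta>\frac1n$, and Theorem~\ref{thm:main} yields \eqref{eq:Linfty}. The last assertion follows from Theorem~\ref{thm:opt}, since $\|\H f^*\|_{L^\infty}\approx\|f\|_{n,1}+\|f\|^\theta_{n\theta,\theta}$.
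\end{proof}

Inequality \eqref{eq:model} is the case $s=1/\theta$, $f\leq1$ of \eqref{eq:single}. We close with two consequences for the Euclidean ball $K$.

The first concerns distance functions; compare the estimates of Allen and Bryden \cite{AB}. Let $d$ be the distance of a continuous Riemannian metric on $\rn$ whose largest eigenvalue at $x$ is at most $(1+f(x))^2$, where $f\geq0$. Applying \eqref{eq:Linfty} to $u=d(\cdot,y)$, we get
\[
d(x,y)\leq|x-y|+C\Big(\|f\|_{n,1}+\|f\|_{\frac{n+1}2,\frac{n+1}{2n}}^{\frac{n+1}{2n}}\Big)\quad\text{for all }x,y\in\rn.
\]

The second bounds the error made by penalizing the constraint in the Kantorovich problem. For a weighted quadratic penalty, a lower bound on this error is given in \cite{MN}.

\begin{corollary}
Let $h\in L^n(\rn)$ have compact support and integral zero. Put
\[
W=\sup_{|\nabla v|\leq1}\int vh,\qquad W_\Lambda=\sup_{u\ \mathrm{Lipschitz}}\Big(\int uh-\Lambda\int(|\nabla u|-1)_+\Big).
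\]
There is $C=C(n)$ such that, whenever $\Lambda\geq C\|h\|_{L^n}$,
\[
0\leq W_\Lambda-W\leq C\Lambda^{-\frac{n+1}{n-1}}\|h\|_{L^{\frac{2n}{n+1}}}^{\frac{2n}{n-1}}.
\]
\end{corollary}
\begin{proof}
The lower bound is obvious. Let $m=\int\E u<\infty$. Theorem~\ref{thm:Lp} with $p=1$ and H\"older's inequality give
\[
\int uh\leq W+C_0\|h\|_{L^n}\,m+C_0\|h\|_{L^{\frac{2n}{n+1}}}\,m^\theta.
\]
If $\Lambda\geq2C_0\|h\|_{L^n}$, it remains to maximize $C_0\|h\|_{L^{2n/(n+1)}}m^\theta-\Lambda m/2$ over $m\geq0$.
\end{proof}

\end{document}
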